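\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\action}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Divh}{\Div_h}

\title[A short proof of renormalization on manifolds]
{A short proof of the renormalization property for stochastic
continuity equations on Riemannian manifolds}
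\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study weak $L^2$ solutions of
$$
d\rho+\Divh(\rho u)\,dt+\sum_{i=1}^N\Divh(\rho a_i)\circ dW^i=0
$$
on a closed Riemannian manifold, with $u\in L^1_tW^{1,2}_x$ and smooth
vector fields $a_i$. Galimberti and Karlsen showed that all such solutions
are renormalized. We give a short, self-contained proof of their theorem.
We localize the test function and leave the solution intact, so that one
chart suffices. There, a single formula shows that commuting a mollifier
with $\Divh(\,\cdot\,v)$ produces an averaging operator of the same kind,
with zero mass. Used twice, this formula replaces the second order
commutator estimate. The It\^o correction is found by differentiating the
first order chain rule.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

A density carried by a turbulent fluid is often modelled by a continuity
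equation whose velocity has two parts, one rough in space and the other
white in time. If the fluid occupies a curved domain, the model reads
\begin{equation}\label{eq:target}
d\rho+\Divh(\rho u)\,dt+\sum_{i=1}^N\Divh(\rho a_i)\circ dW^i(t)=0
\quad\text{on }[0,T]\times M.
\end{equation}
Here $(M,h)$ is a closed Riemannian manifold, $u$ is a Sobolev vector field,
the vector fields $a_i$ are smooth, and the $W^i$ are independent Brownian
motions. A weak solution is called renormalized if its nonlinear functions
$F(\rho)$ obey the equation predicted by formal calculus. This property is
the usual route to uniqueness.

Without noise, renormalization was proved by DiPerna and Lions \cite{DL} for
Sobolev velocities and by Ambrosio \cite{Am} for $BV$ velocities; see
\cite{FLL} for manifolds. One mollifies the equation and shows, as in
Friedrichs' lemma \cite{Fr}, that the commutator $[J,A]$ of the mollifier $J$
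with the transport operator $A$ tends to zero. Constant noise coefficients,
treated in \cite{AF}, commute with $J$.

Variable noise coefficients bring in the double commutator $[[J,A],A]$.
Its role, and the cancellation against the quadratic variation that isolates
it, were found by Punshon-Smith and Smith \cite{PSS}. Punshon-Smith \cite{PS}
then proved renormalization on $\R^d$ with Sobolev noise coefficients.
Further double commutator estimates are due to Holden, Karlsen and Pang
\cite{HKP}, Pang \cite{Pa}, and Bethencourt-de-Le\'on and Takao \cite{BT}.
In these works the second order term is the subject of a separate estimate.
In \cite{PS} its limit is computed from second moments of $\nabla^2\eta$,
where $\eta$ is the mollifying kernel. In \cite{Pa} it is expanded into eight
integrals, which are sorted into four groups whose limits add up to zero.

On manifolds the theorem is due to Galimberti and Karlsen \cite{GK}. They
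split $\rho$ by a partition of unity, regularize functions and tensor fields
in a volume preserving atlas, and sum the local equations. After several
cancellations, a remainder of fourteen terms is left. It is controlled
with the commutator lemmas of \cite{DL} and \cite{PS}. We know of no other
proof of their theorem.

The proof given here also mollifies and applies It\^o's formula. It is short
for three reasons.
\begin{enumerate}
\item[(\textit{i})] The assertion is nonlinear in $\rho$ but linear in the
test function $\psi$. We may therefore take $\psi$ supported in one arbitrary
chart. No local equations have to be glued, and no tensor fields or
Christoffel symbols appear.
\item[(\textit{ii})] We regard $J$ as one of a class of averaging operators
$T_k$, each of which tends to multiplication by its mass $\bar k$. For the
operator $A_v=-\Divh(\,\cdot\,v)$ we show that
$$
[T_k,A_v]=T_{D_vk},\qquad \overline{D_vk}=v(\bar k).
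$$
The mass of $J$ is $1$, so every iterated commutator has mass $0$. This one
computation handles the drift, the noise and the double commutator.
\item[(\textit{iii})] On integrands $H(x,\xi)$, such as $\psi(x)F(\xi)$, the
chain rule is expressed by a first order operator $L_v$. Differentiating the
chain rule with respect to the density gives the required second order
cancellation, and shows that the It\^o correction is
$\frac12\sum_iL_{a_i}^2H$.
\end{enumerate}
No commutator lemma is quoted. We use only It\^o's formula, the stochastic
Fubini theorem, and elementary facts about Lebesgue and Sobolev spaces.

These devices have antecedents. The operator $D_v$ describes the diagonal
action of $v$ on $M\times M$ in the variables $(x,(y-x)/\eps)$. Essentially
this change of variables is the blow-up transformation of Bailleul and
Gubinelli \cite{BG}, which is used for products of solutions of rough
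transport equations in \cite{BG,DGHT,GLN,NV}. That Friedrichs mollifiers
behave well under commutation is also familiar from pseudodifferential
calculus \cite[Chapter II]{Ta}. The operator $L_v$ comes from the method of
characteristics, and its iteration in $\xi$ is visible in the renormalized
equation of \cite{PS}. Our contribution is the argument that combines them.
It relies on the smoothness of the $a_i$, as \cite{GK} does, and it does not
recover the Euclidean results of \cite{PS} for Sobolev noise coefficients.

Section \ref{sec:background} fixes the notation and
Section \ref{sec:results} states the theorem. Section \ref{sec:informal}
proves two calculus lemmas and explains the case of smooth solutions.
The theorem is proved in Section \ref{sec:proof}. Two routine facts are
recorded in Appendix \ref{sec:appendix}.

\section{Background material and hypotheses}\label{sec:background}

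\subsection{Geometric framework}
Let $(M,h)$ be a smooth compact Riemannian manifold of dimension $d$, without
boundary and with volume measure $dV_h$. A vector field $v$ acts on functions
by differentiation, $\varphi\mapsto v(\varphi)$. In a chart,
$$
dV_h=m\,dx,\qquad v(\varphi)=v\cdot\nabla\varphi,\qquad
\Divh v=m^{-1}\Div(mv),
$$
where $m=(\det h)^{1/2}$ is smooth and positive, and $\nabla$, $\Div$ are the
Euclidean operators. We write $\norm{\cdot}_2$ for the norm of $L^2(M)$.
The norm $\norm{v}_{1,2}$ of a $W^{1,2}$ vector field controls the Euclidean
$W^{1,2}$ norms of its components on compact parts of any chart.
Our hypotheses are
\begin{equation}\label{eq:hyp}
\int_0^T\norm{u(t)}_{1,2}\,dt<\infty,\qquad
a_1,\dots,a_N\ \text{are smooth vector fields}.
\end{equation}

Functions are identified with distributions by
$\action{g}{\varphi}=\int_Mg\varphi\,dV_h$. We set
$$
A_vg:=-\Divh(gv),\qquad\text{that is,}\qquad
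\action{A_vg}{\varphi}=\action{g}{v(\varphi)}.
$$
This is defined if $v$ is smooth and $g$ is a distribution, and also if
$v\in W^{1,2}$ and $g\in L^2$. Finally, $[S,A]:=SA-AS$.

\subsection{Stochastic framework}
The independent Brownian motions $W^1,\dots,W^N$ are given on a filtered
probability space $(\Omega,\mathcal F,\{\mathcal F_t\}_{t\in[0,T]},\P)$
satisfying the usual conditions. We need the following form of the stochastic
Fubini theorem \cite[Section 4.5]{DZ}. Let $Z(\omega,s,x)$ be jointly
measurable, with the predictable $\sigma$-algebra in $(\omega,s)$, and suppose
that $\sup_x\EE\int_0^TZ^2\,ds<\infty$. Then integration of $Z$ in $x$
against a finite measure commutes with integration against $dW^i(s)$.

\section{Weak solutions and main result}\label{sec:results}

The next two definitions are those of \cite[Definitions 3.2 and 3.3]{GK}.
As in the theorem proved there, \eqref{eq:target} is read in its It\^o form.

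\begin{definition}[weak $L^2$ solution]\label{def:weak}
Let $\rho_0\in L^2(M)$. A function
$\rho\in L^\infty([0,T];L^2(\Omega\times M))$ is a weak $L^2$ solution of
\eqref{eq:target} with datum $\rho_0$ if, for every $\varphi\in C^\infty(M)$,
the process $\action{\rho(t)}{\varphi}$ has a continuous adapted modification
for which, $\P$-a.s.\ and for all $t\in[0,T]$,
\begin{equation}\label{eq:weak}
\begin{split}
\action{\rho(t)}{\varphi}=\action{\rho_0}{\varphi}
&+\int_0^t\Bigl\langle\rho,\,u(\varphi)
+\frac12\sum_{i=1}^Na_i(a_i(\varphi))\Bigr\rangle\,ds\\
&+\sum_{i=1}^N\int_0^t\action{\rho}{a_i(\varphi)}\,dW^i(s).
\end{split}
\end{equation}
\end{definition}

The definition presupposes that, for each $t$, $\rho(t)\in L^1(M)$ almost
surely. Under time integrals we always use the predictable $L^2(M)$-valued
version of $\rho$ from Lemma \ref{lem:predictable}.

Put
$$
G_F(\xi):=\xi F'(\xi)-F(\xi),\qquad
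\bar a_i:=(\Divh a_i)\,a_i,\qquad \Lambda_i(1):=\Divh\bar a_i.
$$

\begin{definition}[renormalization property]\label{def:renorm}
A weak $L^2$ solution $\rho$ is renormalizable if the following holds
whenever $\psi\in C^\infty(M)$ and $F\in C^2(\R)$ with $F,F',F''$ bounded.
The process $\action{F(\rho(t))}{\psi}$ has a continuous adapted modification
for which, $\P$-a.s.\ and for all $t\in[0,T]$,
\begin{equation}\label{eq:renorm}
\begin{split}
&\action{F(\rho(t))}{\psi}=\action{F(\rho_0)}{\psi}
+\int_0^t\!\!\int_M\bigl[F(\rho)\,u(\psi)-G_F(\rho)\,\psi\Divh u\bigr]\,dV_h\,ds\\
&\quad+\sum_{i=1}^N\int_0^t\!\!\int_M
\bigl[F(\rho)\,a_i(\psi)-G_F(\rho)\,\psi\Divh a_i\bigr]\,dV_h\,dW^i(s)\\
&\quad+\frac12\sum_{i=1}^N\int_0^t\!\!\int_M
\bigl[F(\rho)\,a_i(a_i(\psi))-2G_F(\rho)\,\bar a_i(\psi)
-\Lambda_i(1)\,G_F(\rho)\,\psi\\
&\hspace{11em}+F''(\rho)\,(\rho\Divh a_i)^2\,\psi\bigr]\,dV_h\,ds.
\end{split}
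\end{equation}
\end{definition}

\begin{theorem}[renormalization property, {\cite[Theorem 3.2]{GK}}]\label{thm:main}
Under \eqref{eq:hyp}, every weak $L^2$ solution of \eqref{eq:target} with
datum $\rho_0\in L^2(M)$ is renormalizable.
\end{theorem}

\begin{remark}
The uniqueness result and the a priori estimate of \cite[Section 6]{GK},
which assume $\Divh u\in L^1_tL^\infty_x$, are derived there from
\eqref{eq:renorm} with $\psi=1$. We do not repeat those derivations.
\end{remark}

\section{Informal proof of Theorem \ref{thm:main}}\label{sec:informal}

The two lemmas of this section are proved in full and will be used later.
Only the closing paragraph is informal.

Let $H=H(x,\xi)$ be a function on $M\times\R$. A prime denotes
$\partial_\xi$, and $v(H)$ is the derivative in $x$ at fixed $\xi$.
We write $H(f)$ for $x\mapsto H(x,f(x))$, and $\int$ for $\int_M\cdots\,dV_h$.
Define
$$
L_vH:=v(H)+(\Divh v)\,(H-\xi H').
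$$

\begin{lemma}[alternative form of the renormalized equation]\label{lem:form}
For $H(x,\xi)=\psi(x)F(\xi)$, equation \eqref{eq:renorm} is the same as
\begin{equation}\label{eq:short}
\begin{split}
\int H(\rho(t))=\int H(\rho_0)
&+\int_0^t\!\!\int\Bigl(L_uH+\frac12\sum_{i=1}^NL_{a_i}^2H\Bigr)(\rho)\,ds\\
&+\sum_{i=1}^N\int_0^t\!\!\int(L_{a_i}H)(\rho)\,dW^i(s).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By definition,
\begin{equation}\label{eq:L1}
L_v(\psi F)=v(\psi)\,F-\psi\,(\Divh v)\,G_F.
\end{equation}
Take $v=a=a_i$ and put $b=\Divh a$. Both terms on the right are again
products, so \eqref{eq:L1} applies to each of them. Since $G_F'=\xi F''$,
\begin{equation}\label{eq:L2}
L_a^2(\psi F)=a(a(\psi))\,F-2b\,a(\psi)\,G_F
-\bigl(a(b)+b^2\bigr)\psi\,G_F+b^2\psi\,\xi^2F''.
\end{equation}
Here $b\,a(\psi)=\bar a_i(\psi)$ and $a(b)+b^2=\Lambda_i(1)$.
\end{proof}

\begin{lemma}[chain rule]\label{lem:chain}
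Let $H\in C^1(M\times\R)$ vanish for $x$ outside a compact set $K$, and let
$f,w$ be smooth near $K$. For every $W^{1,2}$ vector field $v$,
\begin{equation}\label{eq:chain1}
\int H'(f)\,A_vf=\int(L_vH)(f).
\end{equation}
If $H\in C^2$ and $v$ is smooth, then also
\begin{equation}\label{eq:chain2}
\int\bigl[H''(f)\,w\,A_vf+H'(f)\,A_vw\bigr]=\int(L_vH)'(f)\,w.
\end{equation}
\end{lemma}

\begin{proof}
The product rule gives
$H'(f)A_vf+\Divh\bigl(H(f)v\bigr)=(L_vH)(f)$, and the divergence integrates
to zero. For \eqref{eq:chain2}, replace $f$ by $f+\tau w$ in
\eqref{eq:chain1} and differentiate at $\tau=0$.
\end{proof}

If $\rho$ were smooth in $x$, we could apply It\^o's formula to $\int H(\rho)$
directly. The first order terms would be those of \eqref{eq:short}, by
\eqref{eq:chain1}. Each $A=A_{a_i}$ would also contribute one half of
$$
\int\bigl[H''(\rho)(A\rho)^2+H'(\rho)A^2\rho\bigr]
=\int(L_{a_i}H)'(\rho)\,A\rho=\int(L_{a_i}^2H)(\rho),
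$$
where we used \eqref{eq:chain2} with $w=A\rho$ and then \eqref{eq:chain1}.
The rigorous proof repeats this line after mollification, with a corrected
choice of $w$.

\section{Rigorous proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Localization}
The right-hand side of \eqref{eq:short} is continuous and adapted. It is
therefore enough to prove \eqref{eq:short} almost surely for each fixed $t$;
the right-hand side is then the required modification.

Both sides are linear in $\psi$. By a finite partition of unity, we may assume
that $\psi$ has compact support in the domain of a chart with image $\R^d$.
We identify this domain with $\R^d$, fix an open ball $B\supset\supp\psi$, and
set $H=\psi F$. The constants in ``$\lesssim$'' do not depend on
$\eps\in(0,1]$, nor on the functions $g$ and fields $v$ below.

\subsection{Regularization \& commutator estimates}
A \emph{profile} is a smooth function $k(\eps,x,z)$ on
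$[0,1]\times\R^d\times\R^d$ that vanishes for $\abs z\ge1$. Its \emph{mass},
and its \emph{kernel} for $\eps>0$, are
$$
\bar k(x):=\int_{\R^d}k(0,x,z)\,dz,\qquad
\varphi_k(x,y):=\frac1{m(x)\,\eps^d}\,k\Bigl(\eps,x,\frac{y-x}\eps\Bigr).
$$
Extended by zero, $\varphi_k(x,\cdot)$ belongs to $C^\infty(M)$. For any
distribution $g$ we obtain a smooth function on the chart,
$T_kg(x):=\action{g}{\varphi_k(x,\cdot)}$. If $g$ is a function, then
\begin{equation}\label{eq:T}
T_kg(x)=\frac1{m(x)}\int_{\R^d}k(\eps,x,z)\,(mg)(x+\eps z)\,dz.
\end{equation}
Our mollifier is $J:=T_\eta$, where $\eta=\eta(z)$ is a fixed profile of mass
$1$. Thus $mJg$ is an ordinary mollification of $mg$. The dependence of $T_k$
and $J$ on $\eps$ is not displayed.

For a vector field $v$, define
$$
D_vk:=\Div_x\bigl(k\,v(x)\bigr)+\delta_\eps v\cdot\nabla_zk,\qquad
\delta_\eps v(x,z):=\int_0^1\nabla v(x+\theta\eps z)\,z\,d\theta.
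$$
Note that $\delta_\eps v=\bigl(v(x+\eps z)-v(x)\bigr)/\eps$ for $\eps>0$.
If $v$ is smooth, then \emph{$D_vk$ is again a profile}. If $v\in W^{1,2}$,
then $D_vk$ is defined almost everywhere, and we define its mass, its kernel
and $T_{D_vk}$ by the same formulas.

\begin{lemma}[commutator identity]\label{lem:identity}
Let $k$ be a profile. Let $v$ be smooth and $g$ a distribution, or let
$v\in W^{1,2}$ and $g\in L^2$. Then, almost everywhere on the chart,
$$
[T_k,A_v]\,g=T_{D_vk}\,g,\qquad \overline{D_vk}=v(\bar k).
$$
\end{lemma}

\begin{proof}
Put $z=(y-x)/\eps$, and let $A_v^x$ denote $A_v$ acting in the variable $x$
at fixed $y$. By the chain rule,
\begin{align*}
m(x)\,\eps^d\;v(y)\cdot\nabla_y\varphi_k&=\eps^{-1}v(x+\eps z)\cdot\nabla_zk,\\
-m(x)\,\eps^d\;A_v^x\varphi_k&=\Div_x(kv)-\eps^{-1}v(x)\cdot\nabla_zk,
\end{align*}
where $\Div_x$ on the right is taken at fixed $z$. Adding the two lines gives
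$v(y)\cdot\nabla_y\varphi_k-A^x_v\varphi_k=\varphi_{D_vk}$. Pairing with $g$
in $y$, we get $T_kA_vg-A_vT_kg=T_{D_vk}g$.

At $\eps=0$ we have $\delta_0v=\nabla v(x)z$, whose divergence in $z$ is
$\Div v(x)$. Integrating by parts in $z$, we find
$\overline{D_vk}=\Div(\bar kv)-\bar k\Div v=v(\bar k)$.
\end{proof}

\begin{lemma}[convergence of the commutators]\label{lem:limits}
Let $g\in L^2(M)$, let $v\in W^{1,2}$, and fix a smooth vector field $a$.
As $\eps\downarrow0$,
\begin{enumerate}
\item[(a)] $Jg\to g$, $[J,A_a]g\to0$ and $[[J,A_a],A_a]g\to0$ in $L^2(B)$,
and all three have $L^2(B)$ norm $\lesssim\norm g_2$;
\item[(b)] $[J,A_v]g\to0$ in $L^1(B)$, with $L^1(B)$ norm
$\lesssim\norm v_{1,2}\norm g_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:identity}, the four functions are of the form $T_kg$ with
$$
k=\eta,\quad D_a\eta,\quad D_aD_a\eta,\quad D_v\eta,
\qquad\text{of masses}\qquad \bar k=1,\ 0,\ 0,\ 0.
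$$
Fix $\abs z\le1$. In the first three cases $k$ is smooth, so
$k(\eps,\cdot,z)\to k(0,\cdot,z)$ in $L^\infty(B)$, with norms $\lesssim1$.
In the last case $k=\eta\Div v+\delta_\eps v\cdot\nabla\eta$. Since
translations are continuous in $L^2$, we have
$k(\eps,\cdot,z)\to k(0,\cdot,z)$ in $L^2(B)$, with norms
$\lesssim\norm v_{1,2}$. For the same reason $(mg)(\cdot+\eps z)\to mg$ in
$L^2(B)$, with norms $\lesssim\norm g_2$. All these bounds are uniform in $z$.

By H\"older's inequality, the integrand in \eqref{eq:T} converges to
$k(0,\cdot,z)\,mg$, in $L^2(B)$ in case (a) and in $L^1(B)$ in case (b), and
it obeys the stated bound. Minkowski's inequality and dominated convergence
in $z$ now give the bounds on $T_kg$ and the limit $T_kg\to\bar kg$.
\end{proof}

\subsection{The chain rule for $L^2$ functions}
For $g\in L^2(M)$, $v\in W^{1,2}$ and a fixed smooth vector field $a$, put
\begin{align*}
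P^\eps_v(g)&:=\int H'(Jg)\,JA_vg,\\
Q^\eps_a(g)&:=\int\bigl[H''(Jg)\,(JA_ag)^2+H'(Jg)\,JA_a^2g\bigr].
\end{align*}
These are the expressions that It\^o's formula will produce.

\begin{proposition}[limits of the It\^o terms]\label{prop:PQ}
As $\eps\downarrow0$,
$$
P^\eps_v(g)\to\int(L_vH)(g),\qquad Q^\eps_a(g)\to\int(L_a^2H)(g).
$$
Moreover, $\abs{P^\eps_v(g)}\lesssim\norm v_{1,2}(1+\norm g_2)$ and
$\abs{Q^\eps_a(g)}\lesssim1+\norm g_2^2$.
\end{proposition}

\begin{proof}
Let $f=Jg$. By \eqref{eq:chain1},
$$
P^\eps_v(g)=\int(L_vH)(f)+\int H'(f)\,[J,A_v]g.
$$
The function $H'$ is bounded, so Lemma \ref{lem:limits}(b) handles the last
term. In the first term use \eqref{eq:L1}. The coefficients $v(\psi)$ and
$\psi\Divh v$ have $L^2$ norms $\lesssim\norm v_{1,2}$. The functions $F$ and
$G_F$ grow at most linearly, so $F(f)\to F(g)$ and $G_F(f)\to G_F(g)$ in
$L^2(B)$ by Lemma \ref{lem:superposition}, with norms $\lesssim1+\norm g_2$.
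This proves the claims about $P^\eps_v$.

Next write $A=A_a$, $L=L_a$, $r_1=[J,A]g$ and $r_2=[[J,A],A]g$.
Since $[[J,A],A]=JA^2-2AJA+A^2J$, we have
$$
JAg=Af+r_1,\qquad JA^2g=Aw+r_2,\qquad\text{where}\quad w:=Af+2r_1.
$$
The same $w$ appears in $(JAg)^2=w\,Af+r_1^2$. Apply \eqref{eq:chain2} to
$H$, and then \eqref{eq:chain1} to the $C^1$ function $LH$:
\begin{align*}
Q^\eps_a(g)&=\int\bigl[(LH)'(f)\,w+H''(f)\,r_1^2+H'(f)\,r_2\bigr]\\
&=\int(L^2H)(f)+\int\bigl[2(LH)'(f)\,r_1+H''(f)\,r_1^2+H'(f)\,r_2\bigr].
\end{align*}
Now $H'$ and $H''$ are bounded, and $\abs{(LH)'}\lesssim1+\abs\xi$ by
\eqref{eq:L1}. By Lemma \ref{lem:limits}(a), the last integral tends to zero
and is $\lesssim1+\norm g_2^2$. By \eqref{eq:L2}, $L^2H$ is continuous and
$\abs{L^2H}\lesssim1+\xi^2$. Hence $\int(L^2H)(f)$ obeys the same bound, and
it tends to $\int(L^2H)(g)$ by Lemma \ref{lem:superposition}.
\end{proof}

\subsection{Passing to the limit in the SPDE}
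Fix $\eps$ and $x\in B$, and take $\varphi=\varphi_\eta(x,\cdot)$ in
\eqref{eq:weak}. This shows that $J\rho(t)(x)$ has a modification which is a
real It\^o process, with differential
$$
\Bigl(JA_u\rho+\frac12\sum_{i=1}^NJA_{a_i}^2\rho\Bigr)(x)\,dt
+\sum_{i=1}^NJA_{a_i}\rho(x)\,dW^i(t).
$$
Apply It\^o's formula with $F$, multiply by $\psi(x)$, and integrate against
$dV_h(x)$. The ordinary and stochastic Fubini theorems apply, because $F'$ and
$F''$ are bounded and, uniformly in $x\in B$,
$$
\abs{JA_u\rho}\le C_\eps\norm u_{1,2}\norm\rho_2,\qquad
\abs{JA_{a_i}\rho}+\abs{JA^2_{a_i}\rho}\le C_\eps\norm\rho_2.
$$
For each $t$ we obtain, almost surely,
\begin{equation}\label{eq:approx}
\begin{split}
\int H(J\rho(t))=\int H(J\rho_0)
&+\int_0^t\Bigl(P^\eps_{u}(\rho)+\frac12\sum_{i=1}^NQ^\eps_{a_i}(\rho)\Bigr)\,ds\\
&+\sum_{i=1}^N\int_0^tP^\eps_{a_i}(\rho)\,dW^i(s).
\end{split}
\end{equation}

Let $\eps\downarrow0$ along a sequence. Since $F$ is Lipschitz and $Jg\to g$
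in $L^1(B)$ for every $g\in L^1(M)$, the first two terms of \eqref{eq:approx}
converge almost surely to $\int H(\rho(t))$ and $\int H(\rho_0)$.

By Proposition \ref{prop:PQ}, the remaining integrands converge to those of
\eqref{eq:short} for almost every $(\omega,s)$, and
$$
\abs{P^\eps_u(\rho)}+\abs{Q^\eps_{a_i}(\rho)}+\abs{P^\eps_{a_i}(\rho)}^2
\lesssim\bigl(1+\norm{u(s)}_{1,2}\bigr)\bigl(1+\norm{\rho(s)}_2^2\bigr).
$$
The right-hand side is integrable over $\Omega\times[0,T]$, by \eqref{eq:hyp}
and because $\EE\norm{\rho(s)}_2^2$ is essentially bounded. By dominated
convergence, the $ds$-integral converges in $L^1(\Omega)$. By dominated
convergence and the It\^o isometry, the stochastic integrals converge in
$L^2(\Omega)$. Thus \eqref{eq:short} holds almost surely for each $t$.
In view of Lemma \ref{lem:form}, Theorem \ref{thm:main} is proved. \qed

\appendix

\section{Some technical results}\label{sec:appendix}

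\begin{lemma}[predictable version]\label{lem:predictable}
A weak $L^2$ solution agrees $\P\otimes dt$-a.e.\ with a predictable
$L^2(M)$-valued process.
\end{lemma}

\begin{proof}
Let $(e_n)$ be an orthonormal basis of $L^2(M)$ consisting of smooth
functions, and let $X_n$ be the continuous adapted modification of
$\action{\rho}{e_n}$. Take $\sum_nX_ne_n$ on the predictable set where
$\sum_nX_n^2<\infty$, and $0$ elsewhere.
\end{proof}

\begin{lemma}[superposition]\label{lem:superposition}
Let $p\in\{1,2\}$, and let $\Theta$ be continuous on $B\times\R$ with
$\abs{\Theta(x,\xi)}^p\le C(1+\xi^2)$. If $f_n\to g$ in $L^2(B)$, then
$\Theta(f_n)\to\Theta(g)$ in $L^p(B)$.
\end{lemma}

\begin{proof}
Every subsequence of $(f_n)$ has a further subsequence that converges almost
everywhere and is dominated by a function in $L^2(B)$. Along it, apply
dominated convergence.
\end{proof}

\end{document}
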